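\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,tikz-cd}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\varphi}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mat}{Mat}
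\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}

\title{Choquet simplices that are not trace simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05; 46L30; 46A55; 37B05; 16E50; 03E05}
\keywords{Choquet simplex; trace; nuclear; invariant measure; pseudo-rank function; condensate; free set; theta body}

\begin{document}

\begin{abstract}
We construct a Choquet simplex~$K$ that is not affinely homeomorphic to the space of tracial states of any unital C*-algebra.
Its weight is~$\aleph_2$, which is the least possible.
Neither is~$K$ a closed face of a state space, a simplex of KMS states, a simplex of invariant measures, or the simplex of pseudo-rank functions of a regular ring.
More generally, we attach a simplex to every weighted finite graph, and we determine exactly when it is a simplex of invariant measures, a trace simplex, or a closed face of a state space.
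It follows that these three properties are pairwise distinct, and that \emph{some trace simplices do not arise from any nuclear C*-algebra}.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The tracial states of a unital C*-algebra, if there are any, form a Choquet simplex.
So do the invariant probability measures of a group acting on a compact space, the KMS states of a flow, and the pseudo-rank functions of a von Neumann regular ring.
Goodearl~\cite{Good77} and Blackadar~\cite{Bla80} proved that every \emph{metrizable} Choquet simplex is the trace simplex of a simple AF algebra.
Goodearl also realized every such simplex by a regular ring, and Downarowicz~\cite{Dow91} by a minimal homeomorphism.
A transfinite argument, found in Goodearl and Handelman~\cite{GoHa86}, extends the result on traces to weight~$\aleph_1$ (cf. Proposition~\ref{P:aleph1}), and commutative algebras realize the Bauer simplices of all weights.
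This leaves the general realization problem, to which we know no earlier answer:
\[
\textit{Is every Choquet simplex the trace simplex of a C*-algebra?}
\]

The closest negative results concern~$K_0$.
Wehrung found in~\cite{Weh98} a dimension group of size~$\aleph_2$ that is not the~$K_0$ of any regular ring, and he obtained in~\cite{Weh13} obstructions for exchange rings and C*-algebras of real rank zero.
These arguments use idempotents with prescribed classes.
A trace simplex does not provide those, since the algebra may have no nontrivial projection.

In this paper we answer the question in the negative, and we show that the answer depends on which kind of realization is asked for.
We obtain (cf. Corollary~\ref{C:Main}) four Choquet simplices of weight~$\aleph_2$:
\begin{itemize}
\item one that is not a closed face of the state space of any C*-algebra, and in particular is not a trace simplex;
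\item one that is such a face, but is not a trace simplex;
\item one that is a trace simplex, but not that of any nuclear C*-algebra;
\item one that is the trace simplex of a locally finite-dimensional C*-algebra, but is not a simplex of invariant measures.
\end{itemize}
The first one is not realized by KMS states or by pseudo-rank functions either.
All four are instances of one construction $K(\Gamma,w)$, where~$w$ is a weight on a finite graph~$\Gamma$.
Theorem~\ref{T:Main} translates the realizability of $K(\Gamma,w)$ into conditions on~$w$.

The method comes from Wehrung's paper~\cite{Cevian} on Cevian operations.
There, a representation of a lattice by a lattice-ordered group attaches a ``difference'' to each pair of elements, and these differences obey a triangle inequality.
A diagram indexed by a cube constrains the differences on three faces so that the inequality fails at the top.
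A \emph{condensate} of the diagram, in the sense of Gillibert and Wehrung~\cite{Larder}, is then a counterexample of size~$\aleph_2$.
(Related cubes occur in~\cite{TuWe01,Weh13}.)
In our setting, affine functions lift approximately to elements $h,h'$ of the algebra, and the role of the difference is played by the affine function $\gf\mapsto\gf((h-h')^2)$, whose square root obeys the triangle inequality (cf. Remark~\ref{R:Cevian}).

Our proof has three steps.
Section~\ref{S:Models} deals with a finite problem, that of representing a weighted graph by projections.
Most of that material is classical: it goes back to pairwise consistent marginals without a joint law (Vorob'ev~\cite{Vor62}), to Kochen and Specker~\cite{KoSp67}, and to Lov\'asz~\cite{Lov79}; see Cabello \emph{et al.}~\cite{CSW14} for the resulting hierarchy.
Section~\ref{S:Condensate} encodes the weighted graph in a diagram of finite-dimensional simplices, and defines $K(\Gamma,w)$ by means of a condensate.
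Sections~\ref{S:Nec} and~\ref{S:Suff} pass from realizations of $K(\Gamma,w)$ to representations of the graph, and back.
The statement about nuclear algebras uses the negative solution of the Connes embedding problem~\cite{MIP}; our other results do not depend on it.

\section{Notation and basic concepts}\label{S:Basic}

\subsection{Compact convex sets}
For a nonempty compact convex set~$K$ in a locally convex space, $\Aff K$ is the Banach space of continuous real affine functions on~$K$, and $\ev_x$ is evaluation at $x\in K$.
The \emph{weight} of~$K$ is the least size of a base of its topology; if~$K$ is infinite, this is the density character of $\Aff K$.
We use three standard facts (cf. \cite{Alf71} and \cite[Chapters~7 and~10]{Good86}).
\begin{enumerate}[\upshape ({A}1)]
\item Every bounded linear functional on $\Aff K$ has the form $s\ev_x-t\ev_y$ with $s,t\geq0$ and $x,y\in K$.
\item A subspace of $\Aff K$ that contains the constants and separates points is dense.
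\item The state space of a nonzero partially ordered Abelian group with order-unit and Riesz interpolation is a Choquet simplex.
\end{enumerate}

\subsection{States on C*-algebras}
All C*-algebras and rings are unital.
We denote by $\St(A)$ the state space of a C*-algebra~$A$ and by $T(A)$ its set of tracial states, both with the weak* topology.
For self-adjoint $a\in A$ we write $\hat a(\gf)=\gf(a)$.
We call~$A$ \emph{locally finite-dimensional} if every finite subset of~$A$ can be approximated in norm from a finite-dimensional C*-subalgebra.
We refer to~\cite{BrOz08} for nuclearity, injectivity, and tracial ultraproducts.

A nonempty compact convex set is a \emph{trace simplex} if it is affinely homeomorphic to some~$T(A)$.
It is a \emph{dynamical simplex} if it is affinely homeomorphic to the set of invariant Radon probability measures of some group of homeomorphisms of a compact Hausdorff space.

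Every Hermitian $\theta\in A^*$ has a unique \emph{Jordan decomposition} $\theta=\theta_+-\theta_-$, with $\theta_\pm$ positive and $\|\theta\|=\|\theta_+\|+\|\theta_-\|$.

\begin{definition}
A nonempty closed convex subset~$K$ of $\St(A)$ is a \emph{Jordan set} if $(\gf-\psi)_+\in\RR^+K$ for all $\gf,\psi\in\RR^+K$.
\end{definition}

\begin{lemma}\label{L:JordanEx}
Each of the following sets, if nonempty, is a Jordan set.
\begin{enumerate}[\upshape(1)]
\item The set of states invariant under a given family of unital positive linear maps $A\to A$. This covers $T(A)$ and all sets of invariant measures.
\item A closed face of $\St(A)$.
\item The set of KMS states of a flow on~$A$, at a given finite nonzero inverse temperature.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\gf-\psi$ with $\gf,\psi\in\RR^+K$.

(1) For a map~$u$ in the family, $\theta=\theta_+\circ u-\theta_-\circ u$, and $\theta_\pm\circ u$ is positive with the same norm as~$\theta_\pm$.
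By uniqueness, $\theta_+\circ u=\theta_+$.
Traces are the states invariant under inner automorphisms.

(2) A norm-closed face of $\St(A)$ has the form $\{\rho\mid\rho(p)=1\}$ for a projection $p\in A^{**}$ (cf. \cite[Chapter~3]{AlSh01}).
Hence $\theta=\theta_+(p\cdot p)-\theta_-(p\cdot p)$.
Compression does not increase norms, so uniqueness gives $\theta_+=\theta_+(p\cdot p)$.

(3) We may assume that $\rho=\gf+\psi\neq0$.
The positive KMS functionals dominated by a multiple of~$\rho$ are exactly those of the form $\rho(c\,\cdot)$, with~$c$ positive and central in $\pi_\rho(A)''$ (cf. \cite[\S~5.3]{BrRo97}).
If $\gf=\rho(c\,\cdot)$, then $\theta_+=\rho((2c-1)_+\,\cdot)$.
\end{proof}

\begin{lemma}\label{L:Lift}
Let $K\subseteq\St(A)$ be a Jordan set, let $f\in\Aff K$ with $0\leq f\leq1$, and let $\delta>0$.
Then there is $h\in A$ with $0\leq h\leq1$ and $|\hat h-f|\leq\delta$ on~$K$.
\end{lemma}

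\begin{proof}
Otherwise, the Hahn--Banach Theorem gives $\Lambda\in(\Aff K)^*$ with
$\Lambda(f)>\sup\{\Lambda(\hat h)\mid0\leq h\leq1\}$.
By~(A1), the functional $\theta(a)=\Lambda(\hat a)$ is a difference of two members of~$\RR^+K$.
Hence $\theta_+=s\gf$ and $\theta_-=(-\theta)_+=t\psi$ for some $s,t\geq0$ and $\gf,\psi\in K$.
By~(A2), $\Lambda=s\ev_\gf-t\ev_\psi$.
Therefore
\[
\Lambda(f)\leq s=\|\theta_+\|=\tfrac12\bigl(\theta(1)+\|\theta\|\bigr)
=\sup\{\theta(h)\mid0\leq h\leq1\}\,,
\]
a contradiction.
\end{proof}

The next observation is well known.

\begin{lemma}\label{L:TraceFace}
Every trace simplex is affinely homeomorphic to a closed face of the state space of a C*-algebra.
\end{lemma}

\begin{proof}
In $A\otimes_{\max}A^{\op}$, set $d_a=a\otimes1-1\otimes a^{\op}$.
The states~$\gf$ with $\gf(d_a^*d_a)=0$ for all $a\in A$ form a closed face.
For such a state, the Cauchy--Schwarz inequality gives $\gf(xd_a)=\gf(d_ax)=0$ for all~$x$ (note that $d_a^*=d_{a^*}$).
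Taking $x=b\otimes1$, we get $\gf(ba\otimes1)=\gf(b\otimes a^{\op})=\gf(ab\otimes1)$.
So $\gf(\cdot\otimes1)$ is a trace, and it determines~$\gf$.
Every trace~$\tau$ arises in this way, from the left and right actions of~$A$ on $L^2(A,\tau)$.
\end{proof}

\subsection{Free sets}
Throughout the paper, $\Omega$ is a set of cardinality~$\aleph_2$.
The following result is due to Hajnal and M\'at\'e~\cite{HaMa75}; the case $n=3$ is Kuratowski's.

\begin{lemma}\label{L:Free}
Let~$\Phi$ assign a finite subset of~$\Omega$ to each two-element subset of~$\Omega$.
For every $n\geq1$, every $U\subseteq\Omega$ of cardinality~$\aleph_2$ contains an $n$-element set~$W$ that is \emph{free}, meaning that $\gamma\notin\Phi(\{\alpha,\beta\})$ for all distinct $\alpha,\beta,\gamma\in W$.
\end{lemma}

\begin{proof}
We argue by induction, the case $n=1$ being trivial.
Fix a countably infinite $C\subseteq U$.
For $\beta\in U\setminus C$, the set $\Psi(\beta)=\bigcup_{\alpha\in C}\Phi(\{\alpha,\beta\})$ is countable.
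By L\'az\'ar's theorem on set mappings with countable values (cf. \cite[\S~44]{EHMR}), there is $U'\subseteq U\setminus C$ of cardinality~$\aleph_2$ such that $\beta'\notin\Psi(\beta)$ for all distinct $\beta,\beta'\in U'$.
Choose a free $n$-element set $W\subseteq U'$, and then $\alpha\in C$ outside the finitely many finite sets $\Phi(\{\beta,\beta'\})$ with $\beta,\beta'\in W$.
Then $W\cup\{\alpha\}$ is free.
\end{proof}

\section{Models of weighted graphs}\label{S:Models}

This section contains the finite obstructions.
Let~$\Gamma$ be a simple graph with vertex set $[n]=\{1,\dots,n\}$, where $n\geq3$, and write $i\sim j$ for adjacency.
A set of vertices is \emph{stable} if it contains no edge.
A \emph{weight on~$\Gamma$} is a vector $w\in[0,1]^n$ such that $w_i+w_j\leq1$ whenever $i\sim j$.

\begin{definition}
Let~$\gf$ be a state on a C*-algebra~$B$.
A \emph{model} of $(\Gamma,w)$ in $(B,\gf)$ is a family of projections $e_1,\dots,e_n\in B$ with $\gf(e_i)=w_i$ for all~$i$, and $e_ie_j=0$ whenever $i\sim j$.
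An \emph{$\eps$-model} is a family of positive contractions $h_1,\dots,h_n\in B$ with
\[
|\gf(h_i)-w_i|\leq\eps\,,\qquad\gf(h_i-h_i^2)\leq\eps\,,\qquad
|\re\gf(h_ih_j)|\leq\eps\ \text{ whenever }i\sim j\,.
\]
We define five sets of weights:
\begin{itemize}
\item $\Cl(\Gamma)$ is the convex hull of the indicator vectors of stable sets;
\item $w\in\Mat(\Gamma)$ if there is a model in some $M_d(\CC)$ with its normalized trace;
\item $w\in\App(\Gamma)$ if for every $\eps>0$ there is an $\eps$-model in some $M_d(\CC)$ with its normalized trace;
\item $w\in\Tr(\Gamma)$ if there is a model in some $\mathrm{II}_1$ factor with its trace;
\item $w\in\Th(\Gamma)$ if there is a model in some $M_d(\CC)$ with a pure state.
\end{itemize}
\end{definition}

The sets $\Cl(\Gamma)$ and $\Th(\Gamma)$ are the stable set polytope and the theta body of~$\Gamma$ (cf. \cite{GLS86,CSW14}).
The models that define $\Mat(\Gamma)$ are known as projective packings (cf. \cite{MaRo16}).

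\begin{lemma}\label{L:Limit}
Suppose that $(\Gamma,w)$ has a $(1/k)$-model in $(A_k,\gf_k)$ for every $k\geq1$.
\begin{enumerate}[\upshape(1)]
\item We have $w\in\Th(\Gamma)$.
\item If all $\gf_k$ are tracial, then $w\in\Tr(\Gamma)$.
\item If all $A_k$ are commutative, then $w\in\Cl(\Gamma)$.
\item If all $\gf_k$ are tracial and all $A_k$ are nuclear, then $w\in\App(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the $k$th family by $(h_i^k)$, and set $h_0^k=1$.

(1) The real matrices $(\re\gf_k(h_i^kh_j^k))_{0\leq i,j\leq n}$ are positive semidefinite and bounded.
A cluster point is the Gram matrix of vectors $\xi_0,\dots,\xi_n\in\RR^{n+1}$ such that $\|\xi_0\|=1$, $(\xi_i,\xi_0)=\|\xi_i\|^2=w_i$ for $i\in[n]$, and $\xi_i\perp\xi_j$ whenever $i\sim j$.
The projections of $\CC^{n+1}$ onto the spaces $\CC\xi_i$ form a model for the vector state of~$\xi_0$.

(2) Let $(N,\tau)$ be the tracial ultraproduct of the algebras $N_k=\pi_{\gf_k}(A_k)''$ along a nonprincipal ultrafilter.
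The sequences $(h_i^k)_k$ define positive contractions $e_i\in N$ with $\tau(e_i)=w_i$, $\tau(e_i-e_i^2)=0$, and $\tau(e_ie_j)=0$ for $i\sim j$.
Since~$\tau$ is faithful, each~$e_i$ is a projection, and $\|e_ie_j\|_2^2=\tau(e_ie_j)=0$ for $i\sim j$.
Finally, $(N,\tau)$ embeds into a $\mathrm{II}_1$ factor, for instance into its free product with a $\mathrm{II}_1$ factor.

(3) Now~$N$ is commutative.
For $S\subseteq[n]$, let $\lambda_S$ be the trace of $\prod_{i\in S}e_i\prod_{i\notin S}(1-e_i)$.
These numbers are nonnegative, have sum~$1$, and vanish unless~$S$ is stable.
Moreover, $w=\sum_S\lambda_S\mathbf{1}_S$.

(4) The algebra~$N_k$ is injective, hence so is its von Neumann subalgebra generated by the images of the~$h_i^k$.
That subalgebra has separable predual, so it is hyperfinite by Connes' theorem~\cite{Con76}.
The conditional expectations of the~$h_i^k$ onto a suitable finite-dimensional subalgebra~$C$ thus form a $(2/k)$-model in~$C$.
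A small change of the trace of~$C$ makes it rational on the minimal central projections.
Then~$C$ has a unital trace-preserving embedding into some $M_d(\CC)$, and we get a $(3/k)$-model there.
\end{proof}

\begin{proposition}\label{P:Examples}
There are weighted graphs with each of the following properties.
\begin{enumerate}[\upshape(1)]
\item $w\notin\Th(\Gamma)$. One may take the triangle with constant weight~$1/2$.
\item $w\in\Th(\Gamma)\setminus\Tr(\Gamma)$. One may take the pentagon with constant weight~$1/\sqrt5$.
\item $w\in\Tr(\Gamma)\setminus\App(\Gamma)$.
\item $w\in\Mat(\Gamma)\setminus\Cl(\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In a model, $e_1+e_2+e_3$ would be a projection with expectation~$3/2$.

(2) We use Lov\'asz's umbrella~\cite{Lov79}.
Let $c^2=1/\sqrt5$ and $s^2=1-c^2$, so that $c^2+s^2\cos(4\pi/5)=0$.
The unit vectors $(c,s\cos(4\pi k/5),s\sin(4\pi k/5))$, for $k\in\ZZ/5\ZZ$, are orthogonal for consecutive values of~$k$.
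The projections onto them form a model for the vector state of $(1,0,0)$.

Now consider a model in a $\mathrm{II}_1$ factor.
Since $e_1\vee e_3\leq1-e_2$, we get
\[
\tau(e_1\wedge e_3)=w_1+w_3-\tau(e_1\vee e_3)\geq w_1+w_2+w_3-1\,.
\]
The projections $e_1\wedge e_3$, $e_4$, $e_5$ are pairwise orthogonal.
Hence $\sqrt5=\sum_iw_i\leq2$, a contradiction.

(3) By Ji \emph{et al.}~\cite{MIP}, some $\mathrm{II}_1$ factor $(M,\tau)$ with separable predual has no trace-preserving embedding into any tracial ultraproduct of matrix algebras.
We adapt the idea of Dye~\cite{Dye55} that orthogonality of projections determines the Jordan structure.
For a finite set~$P$ of at least three projections of~$M$, let~$\Gamma_P$ be the orthogonality graph on~$P$ and let $w_P=\tau|_P$.
Then $w_P\in\Tr(\Gamma_P)$.
Suppose that $w_P\in\App(\Gamma_P)$ for all~$P$.

Choose a matricial $(1/k)$-model for each pair $(P,k)$.
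Let~$N$ be the tracial ultraproduct of the corresponding matrix algebras, along an ultrafilter that contains all final segments of the directed set of those pairs.
As in the proof of Lemma~\ref{L:Limit}(2), we get a map~$\mu$ from projections of~$M$ to projections of~$N$ that preserves traces and orthogonality.
Hence~$\mu$ sends finite partitions of unity to partitions of unity.
Comparing the partitions $(e,f,1-e-f)$ and $(e+f,1-e-f)$, we get $\mu(e+f)=\mu(e)+\mu(f)$ whenever $ef=0$.

By Bunce and Wright~\cite{BuWr92}, a bounded finitely additive map, from the projections of a von Neumann algebra with no type~$\mathrm{I}_2$ summand to a Banach space, extends to a bounded linear map.
Denote the extension again by $\mu\colon M\to N$.
If~$a$ is self-adjoint with finite spectrum, then $\mu(a)$ is self-adjoint and $\mu(a^2)=\mu(a)^2$.
By norm density this holds for all self-adjoint~$a$, so~$\mu$ is a unital Jordan $*$-homomorphism.
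By St{\o}rmer \cite[Theorem~3.3]{Sto65}, there is a central projection~$p$ of the von Neumann algebra generated by $\mu(M)$ such that $p\mu$ is a $*$-homomorphism and $(1-p)\mu$ is a $*$-antihomomorphism.
So~$M$ has a unital $*$-homomorphism into a nonzero corner of~$N$ or of~$N^{\op}$.
It preserves normalized traces, because~$M$ has a unique tracial state.
Such a corner is again an ultraproduct of matrix algebras, a contradiction.

(4) By Kochen and Specker~\cite{KoSp67}, there is a finite set of lines in~$\RR^3$ whose orthogonality graph~$\Gamma$ has no stable set meeting all its triangles.
The constant weight $w=1/3$ belongs to $\Mat(\Gamma)$.
Every triangle has total weight~$1$ and meets each stable set at most once.
So if $w=\sum_S\lambda_S\mathbf{1}_S$ were a convex combination over stable sets, any~$S$ with $\lambda_S>0$ would meet all triangles.
\end{proof}

\section{The diagram $\vec\Delta$ and its condensate}\label{S:Condensate}

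Fix a weighted graph $(\Gamma,w)$.
We now encode it, first in a diagram of simplices and then in a single simplex.

\subsection{The diagram}
A subset~$q$ of~$[n]$ is \emph{small} if it is empty, a singleton, or an edge, and \emph{large} otherwise.
Subsets of small sets are small, and~$[n]$ is large.
Define a simplex $\Delta_q\subseteq\RR^q$ by
\[
\Delta_q=\begin{cases}
\{t\in\RR^q\mid t\geq0\text{ and }\sum_{i\in q}t_i\leq1\}\,,&\text{if $q$ is small},\\
\{w|_q\}\,,&\text{if $q$ is large}.
\end{cases}
\]
Since~$w$ is a weight, $w|_q\in\Delta_q$ for all~$q$.
Hence the restriction map $\RR^q\to\RR^p$ sends~$\Delta_q$ into~$\Delta_p$ whenever $p\subseteq q$.
This defines a commutative diagram~$\vec\Delta$ (cf. Figure~\ref{F:Cube}).
Dually, the spaces $D_q=\Aff\Delta_q$ form a commutative diagram~$\vec D$ with unital positive maps $D_p\to D_q$.
Each~$D_q$ is the ordered space of all real functions on the vertices of~$\Delta_q$.

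\begin{figure}[htb]
\centering
\begin{tikzcd}[row sep=small]
&\Delta_{123}=\{(\frac12,\frac12,\frac12)\}\ar[dl]\ar[d]\ar[dr]&\\
\Delta_{12}\ar[d]\ar[dr]&\Delta_{13}\ar[dl]\ar[dr]&\Delta_{23}\ar[dl]\ar[d]\\
\Delta_1\ar[dr]&\Delta_2\ar[d]&\Delta_3\ar[dl]\\
&\Delta_\varnothing&
\end{tikzcd}
\caption{The diagram $\vec\Delta$ for the triangle with weight $1/2$}\label{F:Cube}
\end{figure}

\subsection{Condensates}\label{Su:Cond}
We need only one special case of the construction in~\cite{Larder}, and we describe it directly.
Let~$Z$ be the set of all partial maps from~$[n]$ to~$\Omega$, and let $d(z)$ be the domain of $z\in Z$.
For a finite set $F\subseteq\Omega$, let~$Z_F$ be the finite set of those~$z$ with range in~$F$.
For $z\in Z$, let $z_F\in Z_F$ be the restriction of~$z$ to $z^{-1}(F)$.

Let $(S_q,\sigma_p^q\mid p\subseteq q\subseteq[n])$ be either the diagram~$\vec D$ or a commutative diagram of C*-algebras and unital $*$-homomorphisms.
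A family $s\in\prod_{z\in Z}S_{d(z)}$ is \emph{supported by~$F$} if
\begin{equation}\label{Eq:Support}
s_z=\sigma_{d(z_F)}^{d(z)}(s_{z_F})\quad\text{for all }z\in Z\,.
\end{equation}
Denote by~$S^F$ the set of these families, with componentwise operations and order, and the supremum norm.
Restriction to~$Z_F$ is an isomorphism
\begin{equation}\label{Eq:Finite}
S^F\cong\prod_{z\in Z_F}S_{d(z)}\,.
\end{equation}
If $F\subseteq F'$, then $(z_{F'})_F=z_F$, so $S^F\subseteq S^{F'}$ by commutativity of the diagram.
The \emph{condensate} is the directed union $S^\infty=\bigcup_FS^F$.

\subsection{The simplex $K(\Gamma,w)$}

\begin{definition}
We denote by $K(\Gamma,w)$ the set of all positive linear functionals~$x$ on~$D^\infty$ with $x(1)=1$, with the topology of pointwise convergence.
\end{definition}

Write $K=K(\Gamma,w)$ and $\hat s(x)=x(s)$ for $s\in D^\infty$.
By~(A2), the functions~$\hat s$ are dense in $\Aff K$.
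For $z\in Z$ and $t\in\Delta_{d(z)}$, the functional $s\mapsto s_z(t)$ is a point $\pt{z,t}$ of~$K$, which depends affinely on~$t$.
We set $\pt{z}=\pt{z,w|_{d(z)}}$.
By~\eqref{Eq:Support},
\begin{equation}\label{Eq:Limit}
\hat s(\pt{z})=\hat s(\pt{z_F})\quad\text{for all }s\in D^F\text{ and }z\in Z\,.
\end{equation}
For $i\in[n]$ and $\alpha\in\Omega$, consider the family whose $z$th component is the coordinate function~$t_i$ if $z(i)=\alpha$, and~$0$ otherwise.
It is supported by~$\{\alpha\}$, so it defines a function $f_{i,\alpha}\in\Aff K$.
We have $0\leq f_{i,\alpha}\leq1$, and
\begin{equation}\label{Eq:f}
f_{i,z(i)}(\pt{z,t})=t_i\quad\text{whenever }i\in d(z)\,.
\end{equation}

\begin{lemma}\label{L:Simplex}
$K(\Gamma,w)$ is a Choquet simplex of weight~$\aleph_2$.
\end{lemma}

\begin{proof}
By~\eqref{Eq:Finite}, each~$D^F$ is order-isomorphic to some~$\RR^m$.
Hence~$D^\infty$ has interpolation, and~(A3) applies.
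As~$D^\infty$ is a union of~$\aleph_2$ finite-dimensional spaces, the density character of $\Aff K$ is at most~$\aleph_2$.
The functions~$f_{1,\alpha}$ are at mutual distance~$1$, so equality holds.
\end{proof}

The next lemma takes the place of the Armature Lemma of~\cite{Larder}.
Denote by~$Y$ the set of all $y\in Z$ whose domain is small and nonempty.

\begin{lemma}\label{L:Armature}
Let $g_y\in\Aff K$ for each $y\in Y$, and let $\delta>0$.
Then there is $z\colon[n]\to\Omega$ such that $|g_y(\pt{z})-g_y(\pt{y})|\leq\delta$ for every $y\in Y$ that is a restriction of~$z$.
\end{lemma}

\begin{proof}
For each $y\in Y$, choose $s_y\in D^\infty$ with $\|g_y-\hat s_y\|\leq\delta/2$, and a finite set $F_y\supseteq\rng y$ that supports~$s_y$.
The set
\[
\Phi(\{\alpha,\beta\})=\bigcup\{F_y\mid y\in Y\text{ and }\rng y\subseteq\{\alpha,\beta\}\}
\]
is finite.
By Lemma~\ref{L:Free}, there is a one-to-one map $z\colon[n]\to\Omega$ with free range.

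Let $y\in Y$ be a restriction of~$z$ and let $k\in[n]\setminus d(y)$.
Since $n\geq3$, the set $d(y)$ is contained in a two-element set $\{i,j\}$ that omits~$k$.
Then $z(k)$ lies outside $\Phi(\{z(i),z(j)\})$, which contains~$F_y$.
Thus $z_{F_y}=y$.
By~\eqref{Eq:Limit}, $\hat s_y(\pt{z})=\hat s_y(\pt{y})$, and the conclusion follows.
\end{proof}

\section{From simplices of states to approximate models}\label{S:Nec}

All our non-realizability results for C*-algebras rest on the following statement.

\begin{proposition}\label{P:Nec}
Let $K\subseteq\St(A)$ be a Jordan set that is affinely homeomorphic to $K(\Gamma,w)$.
For every $\eps>0$ there is $\gf\in K$ such that $(\Gamma,w)$ has an $\eps$-model in $(A,\gf)$.
\end{proposition}

\begin{proof}
Identify~$K$ with $K(\Gamma,w)$, and choose $\delta\in(0,1]$ with $\sqrt\delta+\delta\leq\eps$.
By Lemma~\ref{L:Lift}, there are positive contractions $h_{i,\alpha}\in A$ with $|\hat h_{i,\alpha}-f_{i,\alpha}|\leq\delta$ on~$K$.
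We define a function $g_y\in\Aff K$ for each $y\in Y$, and we estimate it at~$\pt{y}$.

Suppose first that $d(y)=\{i\}$.
Set $h=h_{i,y(i)}$ and $g_y(\gf)=\gf(h-h^2)$.
Let $\gf=\pt{y,t}$, where~$t$ is an endpoint of the segment~$\Delta_{\{i\}}$.
By~\eqref{Eq:f}, either $\gf(h)\leq\delta$ or $\gf(1-h)\leq\delta$.
Since $h-h^2$ lies below both~$h$ and $1-h$, we get $g_y(\gf)\leq\delta$.
As~$\pt{y}$ is a convex combination of these two states,
\begin{equation}\label{Eq:Vertex}
g_y(\pt{y})\leq\delta\,.
\end{equation}

Suppose now that $d(y)$ is an edge $\{i,j\}$.
Set $h=h_{i,y(i)}$, $h'=h_{j,y(j)}$, and $g_y(\gf)=\re\gf(hh')$.
Let $\gf=\pt{y,t}$, where~$t$ is a vertex of the triangle~$\Delta_{\{i,j\}}$.
Then $t_i=0$ or $t_j=0$, so $\gf(h)\leq\delta$ or $\gf(h')\leq\delta$.
Hence
$|\gf(hh')|^2\leq\gf(h^2)\gf(h'^2)\leq\gf(h)\gf(h')\leq\delta$.
As~$\pt{y}$ is a convex combination of these three states,
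\begin{equation}\label{Eq:Edge}
|g_y(\pt{y})|\leq\sqrt\delta\,.
\end{equation}

Let~$z$ be given by Lemma~\ref{L:Armature}, and set $\gf=\pt{z}$ and $h_i=h_{i,z(i)}$.
By~\eqref{Eq:f}, $|\gf(h_i)-w_i|\leq\delta$.
By~\eqref{Eq:Vertex}, $\gf(h_i-h_i^2)\leq2\delta$.
By~\eqref{Eq:Edge}, $|\re\gf(h_ih_j)|\leq\sqrt\delta+\delta$ whenever $i\sim j$.
So $(h_i)$ is an $\eps$-model.
\end{proof}

\begin{remark}\label{R:Cevian}
For the triangle with weight~$1/2$, the contradiction has the same shape as in~\cite{Cevian}.
Set $\|a\|_\gf=\gf(a^*a)^{1/2}$.
In an $\eps$-model, consecutive terms of the sequence
\[
h_1\,,\quad1-h_2\,,\quad h_3\,,\quad1-h_1
\]
are at distance $O(\sqrt\eps)$ for this seminorm, each estimate being forced by one face of the cube.
The first and last terms are at distance $1-O(\eps)$.
For small~$\eps$ this violates the triangle inequality.
\end{remark}

\section{From models to simplices of states}\label{S:Suff}

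For the converse, we lift~$\vec D$ to a diagram of C*-algebras and form its condensate.
Fix a model $(e_i)$ of $(\Gamma,w)$ in $(B,\psi)$.

For small~$q$, let~$B_q$ be the algebra of complex functions on the vertices of~$\Delta_q$.
Its self-adjoint part is~$D_q$, and its minimal projections are the coordinate functions~$t_i$, for $i\in q$, together with $1-\sum_{i\in q}t_i$.
For large~$q$, let $B_q=B$.
For $p\subseteq q$, define a unital $*$-homomorphism $B_p\to B_q$ as follows:
\begin{itemize}
\item if~$q$ is small, it sends~$t_i$ to~$t_i$;
\item if~$p$ is small and~$q$ is large, it sends~$t_i$ to~$e_i$ (the~$e_i$, for $i\in p$, are pairwise orthogonal);
\item if~$p$ is large, it is the identity.
\end{itemize}
This diagram commutes.
Let~$A$ be the norm closure of its condensate~$B^\infty$ in the C*-algebra of all bounded families.
By~\eqref{Eq:Finite}, each~$B^F$ is a finite direct sum, indexed by~$Z_F$.
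The summands whose index has large domain are copies of~$B$, and we call them \emph{large}.
The other summands are commutative and finite-dimensional.

\begin{lemma}\label{L:Suff}
$K(\Gamma,w)$ is affinely homeomorphic to the set~$K'$ of those states of~$A$ whose restriction to each large summand of each~$B^F$ is a multiple of~$\psi$.
\end{lemma}

\begin{proof}
Define~$\pi_q$, from the self-adjoint part of~$B_q$ to~$D_q$, as the identity if~$q$ is small, and as~$\psi$ if~$q$ is large (in which case $D_q=\RR$).
Since $\psi(e_i)=w_i$, these maps commute with the transition maps of the two diagrams.
They induce a unital linear map~$\pi$ from the self-adjoint part of~$B^\infty$ onto~$D^\infty$.
By~\eqref{Eq:Finite}, $\pi$ maps the positive cone of each~$B^F$ onto that of~$D^F$.

For $x\in K(\Gamma,w)$, the functional $x\circ\pi$ defines a state on each~$B^F$, thus a state on~$A$.
The map $x\mapsto x\circ\pi$ is affine, continuous, and one-to-one.
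Its range consists of the states that vanish on $\ker\pi$.
Finally, $\ker\pi\cap B^F$ is the sum of the self-adjoint parts of the copies of $\ker\psi$ in the large summands of~$B^F$.
So the range is~$K'$.
\end{proof}

\begin{proposition}\label{P:Suff}
Let $K=K(\Gamma,w)$.
\begin{enumerate}[\upshape(1)]
\item If $w\in\Th(\Gamma)$, then~$K$ is affinely homeomorphic to a closed face of a state space.
\item If $w\in\Tr(\Gamma)$, then~$K$ is a trace simplex.
\item If $w\in\Mat(\Gamma)$, then~$K$ is the trace simplex of a locally finite-dimensional C*-algebra.
\item If $w\in\Cl(\Gamma)$, then~$K$ is a dynamical simplex.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a model with~$\psi$ pure.
A positive functional dominated by a multiple of~$\psi$ is a multiple of~$\psi$, so~$K'$ is a face of $\St(A)$.
It is compact by Lemma~\ref{L:Suff}.

(2), (3) Take a model in a $\mathrm{II}_1$ factor or in a matrix algebra, so that~$\psi$ is the only tracial state of~$B$.
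A state of~$A$ is tracial if and only if it is tracial on every summand of every~$B^F$.
Hence $K'=T(A)$.
In case~(3), every~$B^F$ is finite-dimensional.

(4) Let~$B$ be the uniformly closed algebra of functions on $\RR/\ZZ$ generated by the indicators of half-open arcs $[a,b)$, and let~$\psi$ be the Lebesgue integral.
It is the only rotation-invariant state of~$B$, because the value of such a state on an arc is an additive monotone function of the length.
Write $w=\sum_S\lambda_S\mathbf{1}_S$ as a convex combination over stable sets, and partition the circle into arcs~$I_S$ of lengths~$\lambda_S$.
The indicators of the sets $\bigcup_{S\ni i}I_S$ form a model.
The resulting algebra~$A$ is commutative.

Let~$r$ be a rotation, let $F\subseteq\Omega$ be finite, and let $u\in Z_F$ have large domain.
Every~$z$ with $z_F=u$ has large domain.
Let $r_{F,u}$ act on bounded families by applying~$r$ at these indices~$z$, and the identity at all others.
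If $F'\supseteq F$, then $z_F=(z_{F'})_F$, and the transition maps out of large sets are identities.
Hence $r_{F,u}$ maps~$B^{F'}$ onto itself, acting by~$r$ on some large summands and trivially on all other summands.
It follows that $r_{F,u}$ is an automorphism of~$A$ that fixes every member of~$K'$.
Conversely, if a state is fixed by all the $r_{F,u}$, then its restriction to each large summand of each~$B^F$ is rotation-invariant, so the state belongs to~$K'$.
Thus~$K'$ is the set of invariant measures of a group of homeomorphisms of the spectrum of~$A$.
\end{proof}

\section{Non-realizable simplices of weight $\aleph_2$}\label{S:Main}

We can now combine the two directions.

\begin{theorem}\label{T:Main}
Let $(\Gamma,w)$ be a weighted graph.
The Choquet simplex $K=K(\Gamma,w)$ has the following properties.
\begin{enumerate}[\upshape(1)]
\item $K$ is affinely homeomorphic to a Jordan set if and only if it is affinely homeomorphic to a closed face of a state space, if and only if $w\in\Th(\Gamma)$.
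\item $K$ is a trace simplex if and only if $w\in\Tr(\Gamma)$.
\item $K$ is a dynamical simplex if and only if $w\in\Cl(\Gamma)$.
\item If $w\in\Mat(\Gamma)$, then~$K$ is the trace simplex of a locally finite-dimensional C*-algebra. If~$K$ is the trace simplex of a nuclear C*-algebra, then $w\in\App(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions on~$w$ are sufficient by Proposition~\ref{P:Suff}.
By Lemma~\ref{L:JordanEx}, each of the realizations considered is a Jordan set.
Proposition~\ref{P:Nec} then provides a $(1/k)$-model for every~$k$, in the realizing algebra and for a state of the realizing set.
The necessary conditions follow from Lemma~\ref{L:Limit}.
\end{proof}

Together with Proposition~\ref{P:Examples} and Lemmas~\ref{L:JordanEx} and~\ref{L:Simplex}, this yields the announced examples.

\begin{corollary}\label{C:Main}
There are Choquet simplices $K_1$, $K_2$, $K_3$, $K_4$ of weight~$\aleph_2$ such that, up to affine homeomorphism:
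\begin{enumerate}[\upshape(1)]
\item $K_1$ is not a trace simplex, a dynamical simplex, a simplex of KMS states, or a closed face of the state space of a C*-algebra;
\item $K_2$ is a closed face of a state space, but not a trace simplex;
\item $K_3$ is a trace simplex, but not that of a nuclear C*-algebra;
\item $K_4$ is the trace simplex of a locally finite-dimensional C*-algebra, but not a dynamical simplex.
\end{enumerate}
\end{corollary}

By Lemma~\ref{L:TraceFace}, we thus have a chain of \emph{strict} containments between classes of Choquet simplices:
\[
\{\text{nuclear trace simplices}\}\subsetneq\{\text{trace simplices}\}
\subsetneq\{\text{closed faces}\}\subsetneq\{\text{all}\}\,.
\]
Locally finite-dimensional algebras are nuclear, so the next result shows that none of these containments is strict below~$\aleph_2$.
Its proof is the argument of Goodearl and Handelman~\cite{GoHa86}, transposed to C*-algebras, and we claim no novelty for it.

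\begin{proposition}\label{P:aleph1}
Every Choquet simplex~$K$ of weight at most~$\aleph_1$ is the trace simplex of a locally finite-dimensional C*-algebra.
\end{proposition}

\begin{proof}
Let~$H$ be a dense rational subspace of $\Aff K$, of cardinality at most~$\aleph_1$, containing~$1$.
With the strict ordering, $H$ is a dimension group with order-unit~$1$ and state space~$K$ (cf. \cite[Chapter~14]{Good86}).
Closing under interpolants, write~$H$ as the union of a continuous chain $(H_\xi\mid\xi<\omega_1)$ of countable dimension groups containing~$1$.

Every countable dimension group with order-unit is the~$K_0$ of a separable AF algebra~\cite{EHS80}, and every unital positive homomorphism between such groups is induced by a unital $*$-homomorphism~\cite{Ell76}.
Taking inductive limits at limit stages, we obtain a direct system $(A_\xi\mid\xi<\omega_1)$ of separable AF algebras whose image under~$K_0$ is the given chain.
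Its limit~$A$ is locally finite-dimensional.
Since $T(A_\xi)$ is naturally the state space of~$H_\xi$, the space $T(A)=\varprojlim T(A_\xi)$ is the state space of~$H$.
\end{proof}

We finally turn to a von Neumann regular ring~$R$ and its simplex $\mathbb{P}(R)$ of pseudo-rank functions.
We use the following facts from Goodearl \cite[Chapters~2, 16, and~17]{Good91}.
The monoid $V(R)$ of isomorphism classes of finitely generated projective right modules has refinement.
The members of $\mathbb{P}(R)$ are identified with the additive maps $N\colon V(R)\to\RR^+$ such that $N([R])=1$, by setting $N(a)=N([aR])$.
Each~$N$ extends to rectangular matrices, and the extension is additive on block diagonal matrices and satisfies
\[
N(a+b)\leq N(a)+N(b)\,,\qquad N(ab)\leq\min\{N(a),N(b)\}\,.
\]
The diagonal embedding induces an affine homeomorphism $\mathbb{P}(M_2(R))\cong\mathbb{P}(R)$.

\begin{theorem}\label{T:Regular}
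Let~$\Gamma$ be the triangle with constant weight $w=1/2$.
Then $K(\Gamma,w)$ is not affinely homeomorphic to $\mathbb{P}(R)$ for any regular ring~$R$.
\end{theorem}

\begin{proof}
Suppose that $K=K(\Gamma,w)$ is identified with $\mathbb{P}(R)$.
Write $\hat x(N)=N(x)$ for~$x$ in~$R$ or in $V(R)$.
Replacing~$R$ by $\varinjlim M_{2^k}(R)$, we may assume that the set
$J=\{\hat e\mid e\in R\text{ idempotent}\}$ is closed under midpoints, so that its closure is convex.

We claim that every $f\in\Aff K$ with $0\leq f\leq1$ is in the closure of~$J$.
Otherwise, $\Lambda(f)>\sup\Lambda(J)$ for some $\Lambda\in(\Aff K)^*$.
For $x\in V(R)$, set $\lambda(x)=\Lambda(\hat x)$, and let $\lambda^+(x)$ be the supremum of $\lambda(x')$ over all summands~$x'$ of~$x$.
This supremum is at most $\|\Lambda\|\,\|\hat x\|$.
By refinement, $\lambda^+$ is additive.
Both $\lambda^+$ and $\lambda^+-\lambda$ are nonnegative, so they have the form $sN'$ and $tN''$ with $s,t\geq0$ and $N',N''\in K$.
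By~(A2), $\Lambda=s\ev_{N'}-t\ev_{N''}$.
Hence $\Lambda(f)\leq s=\lambda^+([R])=\sup\Lambda(J)$, which is a contradiction and proves the claim.

Let $0<\delta<1/24$, and choose idempotents $e_{i,\alpha}$ with $\|\hat e_{i,\alpha}-f_{i,\alpha}\|\leq\delta$.
For $y\in Y$, set $g_y=0$ if $d(y)$ is a singleton, and
\[
g_y(N)=N(e_{i,y(i)}e_{j,y(j)})+N(e_{j,y(j)}e_{i,y(i)})\quad\text{if }d(y)=\{i,j\}\,.
\]
In the latter case, for each vertex~$t$ of $\Delta_{\{i,j\}}$, one of the two idempotents has rank at most~$\delta$ at $\pt{y,t}$.
Hence $g_y(\pt{y})\leq2\delta$.
Let~$z$ be given by Lemma~\ref{L:Armature}, and set $N=\pt{z}$ and $e_i=e_{i,z(i)}$.
Then $N(e_i)\geq\frac12-\delta$ and $\sum_{i\neq j}N(e_ie_j)\leq9\delta$.
The $3\times3$ matrix $(e_ie_j)$ is the product of a column and a row, so it has rank at most~$1$.
Its diagonal entries are the~$e_i$.
Therefore
\[
\tfrac32-3\delta\leq\sum_iN(e_i)\leq1+\sum_{i\neq j}N(e_ie_j)\leq1+9\delta\,,
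\]
contradicting the choice of~$\delta$.
\end{proof}

\begin{remark}
Each $K(\Gamma,w)$ is the inverse limit of the state spaces of the~$D^F$, which are finite-dimensional simplices.
Hence none of the classes of simplices considered above, apart from the class of all Choquet simplices, is closed under inverse limits.
\end{remark}

\begin{problem}
Is the trace simplex of every nuclear C*-algebra also the trace simplex of a locally finite-dimensional C*-algebra?
\end{problem}

By Proposition~\ref{P:aleph1}, the answer is positive up to weight~$\aleph_1$.
For the simplices $K(\Gamma,w)$, Theorem~\ref{T:Main}(4) leaves undecided only the weights in $\App(\Gamma)\setminus\Mat(\Gamma)$.

\begin{thebibliography}{99}

\bibitem{Alf71}
E.\,M. Alfsen, \emph{Compact Convex Sets and Boundary Integrals}, Springer, 1971.

\bibitem{AlSh01}
E.\,M. Alfsen and F.\,W. Shultz, \emph{State Spaces of Operator Algebras}, Birkh\"auser, 2001.

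\bibitem{Bla80}
B. Blackadar, \emph{Traces on simple AF C*-algebras}, J. Funct. Anal. \textbf{38} (1980), 156--168.

\bibitem{BrRo97}
O. Bratteli and D.\,W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics~2}, 2nd ed., Springer, 1997.

\bibitem{BrOz08}
N.\,P. Brown and N. Ozawa, \emph{C*-Algebras and Finite-Dimensional Approximations}, Amer. Math. Soc., 2008.

\bibitem{BuWr92}
L.\,J. Bunce and J.\,D.\,M. Wright, \emph{The Mackey--Gleason problem}, Bull. Amer. Math. Soc. \textbf{26} (1992), 288--293.

\bibitem{CSW14}
A. Cabello, S. Severini, and A. Winter, \emph{Graph-theoretic approach to quantum correlations}, Phys. Rev. Lett. \textbf{112} (2014), 040401.

\bibitem{Con76}
A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{Dow91}
T. Downarowicz, \emph{The Choquet simplex of invariant measures for minimal flows}, Israel J. Math. \textbf{74} (1991), 241--256.

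\bibitem{Dye55}
H.\,A. Dye, \emph{On the geometry of projections in certain operator algebras}, Ann. of Math. \textbf{61} (1955), 73--89.

\bibitem{EHS80}
E.\,G. Effros, D.\,E. Handelman, and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{Ell76}
G.\,A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra \textbf{38} (1976), 29--44.

\bibitem{EHMR}
P. Erd\H{o}s, A. Hajnal, A. M\'at\'e, and R. Rado, \emph{Combinatorial Set Theory: Partition Relations for Cardinals}, North-Holland, 1984.

\bibitem{Larder}
P. Gillibert and F. Wehrung, \emph{From Objects to Diagrams for Ranges of Functors}, Lecture Notes in Math. \textbf{2029}, Springer, 2011.

\bibitem{Good77}
K.\,R. Goodearl, \emph{Algebraic representations of Choquet simplexes}, J. Pure Appl. Algebra \textbf{11} (1977), 111--130.

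\bibitem{Good86}
K.\,R. Goodearl, \emph{Partially Ordered Abelian Groups with Interpolation}, Amer. Math. Soc., 1986.

\bibitem{Good91}
K.\,R. Goodearl, \emph{Von Neumann Regular Rings}, 2nd ed., Krieger, 1991.

\bibitem{GoHa86}
K.\,R. Goodearl and D.\,E. Handelman, \emph{Tensor products of dimension groups and $K_0$ of unit-regular rings}, Canad. J. Math. \textbf{38} (1986), 633--658.

\bibitem{GLS86}
M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, \emph{Relaxations of vertex packing}, J. Combin. Theory Ser.~B \textbf{40} (1986), 330--343.

\bibitem{HaMa75}
A. Hajnal and A. M\'at\'e, \emph{Set mappings, partitions, and chromatic numbers}, Logic Colloquium '73, North-Holland, 1975, 347--379.

\bibitem{MIP}
Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, Comm. ACM \textbf{64} (2021), no.~11, 131--138; full version arXiv:2001.04383.

\bibitem{KoSp67}
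S. Kochen and E.\,P. Specker, \emph{The problem of hidden variables in quantum mechanics}, J. Math. Mech. \textbf{17} (1967), 59--87.

\bibitem{Lov79}
L. Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979), 1--7.

\bibitem{MaRo16}
L. Man\v{c}inska and D.\,E. Roberson, \emph{Quantum homomorphisms}, J. Combin. Theory Ser.~B \textbf{118} (2016), 228--267.

\bibitem{Sto65}
E. St{\o}rmer, \emph{On the Jordan structure of C*-algebras}, Trans. Amer. Math. Soc. \textbf{120} (1965), 438--447.

\bibitem{TuWe01}
J. T\r{u}ma and F. Wehrung, \emph{Simultaneous representations of semilattices by lattices with permutable congruences}, Internat. J. Algebra Comput. \textbf{11} (2001), 217--246.

\bibitem{Vor62}
N.\,N. Vorob'ev, \emph{Consistent families of measures and their extensions}, Theory Probab. Appl. \textbf{7} (1962), 147--163.

\bibitem{Weh98}
F. Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. \textbf{103} (1998), 177--206.

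\bibitem{Weh13}
F. Wehrung, \emph{Lifting defects for nonstable $K_0$-theory of exchange rings and C*-algebras}, Algebr. Represent. Theory \textbf{16} (2013), 553--589.

\bibitem{Cevian}
F. Wehrung, \emph{Cevian operations on distributive lattices}, J. Pure Appl. Algebra \textbf{224} (2020), 106202.

\end{thebibliography}

\end{document}
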